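\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\ov}{\overline}
\numberwithin{equation}{section}

\begin{document}

\title{The prime graph on real class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite groups with a normal Sylow $2$-subgroup whose prime graph on real class sizes is disconnected. This disproves a conjecture of H.~P.~Tong-Viet. We also show that this graph, when connected, has diameter at most $4$, and at most $3$ if the Sylow $2$-subgroups are not normal. On the other hand, every graph on a finite set of odd primes arises from such a graph by deleting the vertex $2$.
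\end{abstract}

\subjclass[2020]{Primary 20E45; Secondary 20D10, 20D15}
\keywords{Real conjugacy classes; prime graphs; involutions; $2$-closed groups}

\maketitle

\section{Introduction}

Let $G$ be a finite group. We call $x\in G$ \emph{real} if it is conjugate to its inverse, and we then call $|x^G|$ a \emph{real class size}. The vertices of the graph $\Delta^*(G)$ are the primes dividing some real class size, and two distinct primes are adjacent if their product divides a real class size. A group is \emph{$2$-closed} if its Sylow $2$-subgroup is normal.

The graph defined in the same way from all class sizes is well understood. It is either a union of two complete components \cite{BHM,Dolfi} or connected of diameter at most $3$ \cite{Alfandary,Dolfi}, and its complement is bipartite \cite{DPSS}. Its number of vertices is bounded linearly by the largest number of primes dividing one class size \cite{CD}.

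Much less is known in the real case. Dolfi, Navarro and Tiep \cite[Theorem 6.2]{DNT} showed that $\Delta^*(G)$ has at most two components. Tong-Viet \cite{TV1} proved that if it is disconnected, then $G$ is solvable, and either $G$ is $2$-closed or $\Delta^*(\OO^{2'}(G))$ is disconnected and every real class size of $\OO^{2'}(G)$ is odd or a power of $2$. He conjectured that the first alternative never occurs, that is, that \emph{$\Delta^*(G)$ is connected whenever $G$ is $2$-closed}. He proved this when the real elements of the Sylow $2$-subgroup $P$ lie in $\ZZ(P)$ \cite[Lemma 3.6]{TV1}. The conjecture is recorded as open in the survey \cite[Section 4]{Sotomayor}.

Our first result shows that it is false.

\begin{thmA}
Let $q=2^f$.
\begin{itemize}
\item[$(a)$] If $f$ is odd, there is a $2$-closed group of order $3q^8(q^2+q+1)$ whose real class sizes are $1$, $3$ and $q^2(q^2+q+1)$.
\item[$(b)$] If $f\ge2$ and $m>1$ divides $q+1$, there is a $2$-closed group of order $2mq^5$ whose real class sizes are $1$, $m$ and $q^2$.
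\end{itemize}
In both cases the prime graph on the real class sizes is disconnected.
\end{thmA}

The first group in $(a)$ has order $5376$ and real class sizes $1,3,28$. The first group in $(b)$ has order $10240$ and real class sizes $1,5,16$. So the vertex $2$ may or may not be isolated in a counterexample.

The next two theorems describe what is true in general. As far as we know, no bound for the diameter of $\Delta^*(G)$ has appeared before.

\begin{thmB}
Let $G$ be a finite group. There is an odd prime $\ell$ such that every vertex of $\Delta^*(G)$ other than $2$ and $\ell$ is adjacent to $2$ or to $\ell$. If $\Delta^*(G)$ is connected, its diameter is at most $4$. Otherwise each component has diameter at most $2$.
\end{thmB}

\begin{thmC}
Let $G$ be a finite group which is not $2$-closed. If $\Delta^*(G)$ is connected, its diameter is at most $3$, and this bound is attained. Otherwise the component not containing $2$ is complete.
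\end{thmC}

We do not know whether a $2$-closed group can attain diameter $4$. If $2$ is adjacent to all other vertices, then there is no restriction at all on the rest of the graph.

\begin{thmD}
Let $\Gamma$ be a graph whose vertices form a non-empty finite set of odd primes. There is a supersolvable group $G$ such that $\Delta^*(G)$ is obtained from $\Gamma$ by adding the vertex $2$ and joining it to every vertex.
\end{thmD}

In particular, the complement of $\Delta^*(G)$ need not be bipartite. Taking $\Gamma$ without edges, we see that $\Delta^*(G)$ can have arbitrarily many vertices while each real class size has at most two prime divisors. Thus Huppert's $\rho$--$\sigma$ problem has a negative answer for real class sizes.

Our strategy comes from Tong-Viet's work on $2$-parts of real class sizes \cite[Lemma 2.4]{TV2}; related arguments occur in \cite{DNT,TV1}. If $t$ is an involution and $y$ is real in $\CC_G(t)$, then $ty$ is real. In \cite{TV2} such products are combined with a hypothesis on $2$-parts to force centralizers of involutions to be $2$-closed. We reach the same conclusion from a single missing edge $\{2,\sigma\}$, for the involutions whose class size is divisible by $\sigma$. When $G$ is not $2$-closed, these class sizes are then all multiples of the number of Sylow $2$-subgroups, and this leads to Theorems B and C. When $G$ is $2$-closed, the same products give a condition on commutators instead. Theorem A is proved by constructing $2$-groups that satisfy it.

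Section \ref{sec2} contains the basic lemmas and the proof of Theorem B. Theorems A and D are proved in Section \ref{sec3}, and Theorem C in Section \ref{sec4}. The latter needs one fact about simple groups, which depends on their classification and is established in Section \ref{sec5}.

\section{Primes that are not adjacent to $2$}\label{sec2}

We begin with some known facts. Parts $(1)$, $(4)$ and $(5)$ are elementary, part $(2)$ is \cite[Proposition 6.4]{DNT}, and part $(3)$ is contained in \cite[Lemma 2.2]{GNT}.

\begin{lem}\label{lem:basic}
Let $G$ be a finite group, let $M\unlhd G$, and let $P$ be a Sylow $2$-subgroup of $G$.
\begin{itemize}
\item[$(1)$] A real element $x$ is inverted by a $2$-element. If $|x^G|$ is odd, then $x^2=1$.
\item[$(2)$] $G$ is $2$-closed if and only if it has no non-trivial real element of odd order.
\item[$(3)$] Every real element of odd order of $G/M$ is the image of a real element of odd order of $G$.
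\item[$(4)$] If $|G:M|$ is odd, then the real elements of $G$ are exactly those of $M$.
\item[$(5)$] The size of a class of $M$ or $G/M$ divides the size of any corresponding class of $G$. The numbers of Sylow $2$-subgroups of $M$ and $G/M$ divide $|G:\NN_G(P)|$. So does $|M:\CC_M(P)|$ if $|M|$ is odd.
\end{itemize}
\end{lem}

In this section and in Section \ref{sec4} we fix a Sylow $2$-subgroup $P$ of $G$ and write
\[
N=\NN_G(P),\qquad \nu=|G:N|,\qquad Z=\Omega_1(\ZZ(P)).
\]
Let $\Sigma$ be the set of odd vertices of $\Delta^*(G)$ that divide no even real class size. Let $T$ be the set of real elements whose class size is divisible by a prime in $\Sigma$, and let $\Pi$ be the set of primes dividing $|t^G|$ for some $t\in T$. Then $\Pi$ consists of $\Sigma$ and its neighbors, and every odd vertex outside $\Sigma$ is adjacent to $2$.

\begin{lem}\label{lem:key}
Every $t\in T$ is an involution conjugate to an element of $Z$, and $\CC_G(t)$ is $2$-closed. If $t\in T\cap Z$, then $\CC_G(t)\le N$ and $|t^G|=\nu\,|t^N|$.
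\end{lem}

\begin{proof}
Let $\sigma\in\Sigma$ divide $|t^G|$. Then $|t^G|$ is odd, so $t$ is an involution centralizing a Sylow $2$-subgroup.

Suppose that $\CC_G(t)$ is not $2$-closed. By Lemma \ref{lem:basic}(2), there are $y,s\in\CC_G(t)$ with $y\ne1$ of odd order and $y^s=y^{-1}$. Then $s$ inverts $ty$, which has order greater than $2$. Hence $|(ty)^G|$ is an even real class size. As $t$ is a power of $ty$, this number is a multiple of $|t^G|$ and so of $\sigma$, a contradiction.

If $t\in Z$, it follows that $P\unlhd\CC_G(t)$, which gives the last assertion.
\end{proof}

\begin{lem}\label{lem:star}
Assume that $\Sigma\ne\emptyset$. Then some $\ell\in\Pi$ is adjacent to all other primes in $\Pi$. If $\nu>1$, every prime divisor of $\nu$ has this property.
\end{lem}

\begin{proof}
If $\nu>1$, apply Lemma \ref{lem:key}. So let $P\unlhd G$. Then $T\subseteq Z$, and $A=G/\CC_G(Z)$ is a non-trivial group of odd order. It is solvable, so $L=\OO_\ell(A)\ne1$ for some prime $\ell$. The decomposition $Z=\CC_Z(L)\times[Z,L]$ is $A$-invariant, and $\ell$ divides $|z^G|$ for all $z\in Z\setminus\CC_Z(L)$.

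Let $t\in T$. If $t\notin\CC_Z(L)$, put $z=t$. Otherwise put $z=tw$ with $1\ne w\in[Z,L]$, so that $\CC_G(z)\le\CC_G(t)$. In both cases $|z^G|$ is divisible by $\ell$ and by $|t^G|$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\Sigma=\emptyset$, then $2$ is adjacent to all other vertices and there is nothing to prove. Otherwise take $\ell$ from Lemma \ref{lem:star}. As $\Sigma\subseteq\Pi$, the first assertion holds. It implies the statement on disconnected graphs, and it gives diameter at most $2$ if $2$ is not a vertex.

Suppose that $2$ is a vertex and $\Delta^*(G)$ is connected. Then there is a prime $r\in\Pi\setminus\Sigma$. It is adjacent to $2$, and equal or adjacent to $\ell$. So $\ell$ and $2$ are at distance at most $2$, and the diameter is at most $4$.
\end{proof}

\section{Proofs of Theorems A and D}\label{sec3}

We first explain what the products used in Lemma \ref{lem:key} demand of a $2$-closed group. Suppose that $G=P\rtimes A$, where $A$ is a $\sigma$-group with $\sigma\in\Sigma$. Let $x\in\CC_P(A)\setminus\ZZ(P)$ be real and let $z\in Z$. Then $xz$ is real of even class size, so its $P$-class is $A$-invariant. Hence, for every $a\in A$,
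\[
z^{-1}z^a=[x,g]\quad\text{for some } g\in P.
\]
So the commutators of $x$ must absorb the action of $A$ on $Z$. In the groups below this happens for all real elements outside $\ZZ(P)$.

We use the following rule, which comes from Lemma \ref{lem:basic}(4). If $G=P\rtimes A$ with $P$ a $2$-group and $|A|$ odd, the real class sizes of $G$ are the numbers $|\mathcal K|\cdot|A:\NN_A(\mathcal K)|$, where $\mathcal K$ runs over the real classes of $P$.

\subsection*{Skew polynomial rings}
Let $q\equiv2\pmod3$ be a prime power, let $F=\FF_{q^3}$, and let $\varphi$ be the automorphism $a\mapsto a^q$ of $F$. Put
\[
R=F\oplus F\pi\oplus F\pi^2\oplus F\pi^3,\qquad \pi a=a^\varphi\pi,\qquad \pi^4=0,
\]
and let $U_q=1+\pi R$, a group of order $q^9$. For even $q$, its quotient modulo $\pi^3$ is one of Higman's Suzuki $2$-groups \cite{Higman}. This choice was suggested by the use of division algebras of degree $3$ in \cite{JT}.

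Let $S\le F^\times$ have order $q^2+q+1$. This number is odd and coprime to $3(q^2-1)$, so $F^\times=S\times\FF_q^\times$. The group $A_q=S\rtimes\langle\varphi\rangle$ acts on $R$, with $S$ acting by conjugation and $\varphi$ acting on coefficients. An element $s\in S$ multiplies the coefficient of $\pi^i$ by $s^{q^i-1}$. Therefore:
\begin{itemize}
\item[(S)] $S$ centralizes $F\pi^3$. For $i=1,2$, it acts semiregularly on $F^\times\pi^i$, and every orbit meets $\FF_q\pi^i$.
\end{itemize}
Let $F_0$ be the kernel of the trace from $F$ to $\FF_q$, so that $F=\FF_q\oplus F_0$. We have
\begin{equation}\label{eq:comm}
a\pi\cdot b\pi^2-b\pi^2\cdot a\pi=(w-w^{\varphi^2})\pi^3,\qquad\text{where } w=ab^\varphi .
\end{equation}
If one of $a,b$ is fixed and non-zero and the other runs over $F$, then \eqref{eq:comm} runs over $F_0\pi^3$.

\begin{proof}[Proof of Theorem A$(a)$]
Let $q=2^f$ with $f$ odd. The subgroup $D=1+\FF_q\pi^3$ is central in $U_q\rtimes A_q$. Put $P=U_q/D$ and $G=P\rtimes A_q$. Then $G$ has the stated order. Let $x=1+a\pi+b\pi^2+c\pi^3$.

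Suppose that $a\ne0$, and let $g=1+h\pi+\cdots$. Modulo $\pi^3$ we have
\[
x^{-2}\equiv1+aa^\varphi\pi^2,\qquad [x,g]\equiv1+(ah^\varphi+ha^\varphi)\pi^2 .
\]
If $g$ inverts $xD$, these are equal, so $1=(h/a)+(h/a)^\varphi$. Taking traces gives $1=0$. Thus $xD$ is not real.

Now let $a=0$. Then $x^2=1$, so $xD$ is real. If $b=0$, then $xD$ is centralized by $P$ and $S$. It has three conjugates under $\langle\varphi\rangle$ unless it is trivial. If $b\ne0$, then by \eqref{eq:comm} the $P$-class of $xD$ consists of the $q^2$ elements $(1+b\pi^2+c'\pi^3)D$ with $c'\in F$. So this class is determined by $b$. By (S), the $A_q$-orbit of the class has length $q^2+q+1$.

The real class sizes of $G$ are therefore $1$, $3$ and $q^2(q^2+q+1)$. The last of these is coprime to $3$.
\end{proof}

\subsection*{Groups of class two}
Let $V$ and $W$ be finite $\FF_2$-spaces and let $\beta\colon V\times V\to W$ be bilinear. The rule
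\[
(v,w)(v',w')=(v+v',\,w+w'+\beta(v,v'))
\]
makes $V\times W$ a $2$-group $P(\beta)$. Put $Q(v)=\beta(v,v)$ and $B(v,v')=\beta(v,v')+\beta(v',v)$. Then $(v,w)^{-1}=(v,w+Q(v))$, and the class of $(v,w)$ is $\{v\}\times(w+B(v,V))$. Hence
\begin{equation}\label{eq:real}
(v,w)\text{ is real in }P(\beta)\iff Q(v)\in B(v,V).
\end{equation}

\begin{proof}[Proof of Theorem A$(b)$]
Let $E=\FF_{q^2}$. Write $\bar u=u^q$ and $\Tr(u)=u+\bar u$. Choose $\omega\in E$ with $\Tr(\omega)=1$, and choose $c\in\FF_q\setminus\FF_2$. Put $V=E\oplus\FF_2$ and $W=\FF_q\oplus E$, and define
\[
\beta\big((u,\epsilon),(h,\eta)\big)=\big(\Tr(\omega u\bar h),\ \sqrt{uh}+\epsilon ch\big).
\]
This map is $\FF_2$-bilinear, and
\[
Q(u,\epsilon)=\big(u\bar u,\ (1+\epsilon c)u\big),\qquad
B\big((u,\epsilon),(h,\eta)\big)=\big(\Tr(u\bar h),\ c(\epsilon h+\eta u)\big).
\]
Let $A\le E^\times$ have order $m$. It acts on $V$ and $W$ by multiplication on the summands $E$, and trivially on the other summands. Since $\zeta\bar\zeta=1$ for $\zeta\in A$, the map $\beta$ is equivariant. So we can form $G=P(\beta)\rtimes A$, of order $2mq^5$.

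Suppose that an element with first coordinate $(u,\epsilon)$ is real and that $u\ne0$. By \eqref{eq:real}, there is $(h,\eta)\in V$ with
\[
u\bar u=\Tr(u\bar h),\qquad (1+\epsilon c)u=c(\epsilon h+\eta u).
\]
If $\epsilon=0$, the second equation gives $c\eta=1$, contrary to the choice of $c$. If $\epsilon=1$, it gives $h\in\FF_qu$. Then $u\bar h\in\FF_q$, so $\Tr(u\bar h)=0\ne u\bar u$. Hence real elements have $u=0$. Conversely, all elements with $u=0$ have square $1$.

Those with $\epsilon=0$ are central in $P(\beta)$ and lie in $A$-orbits of lengths $1$ and $m$. For $v=(0,1)$ we have $B(v,V)=0\oplus E$. So the elements with $\epsilon=1$ lie in $A$-invariant classes of size $q^2$. The real class sizes of $G$ are thus $1$, $m$ and $q^2$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $I_1,\dots,I_k$ be the edges and the one-element sets of vertices of $\Gamma$. Let $V$ be the $\FF_2$-space with basis $x_1,\dots,x_k,y_1,\dots,y_k$, and let $W=\Lambda^2V\oplus\FF_2^k$. Write $e_1,\dots,e_k$ for the standard basis of $\FF_2^k$. Choose $\beta$ so that
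\[
B(v,v')=v\wedge v',\qquad Q(x_i)=x_i\wedge y_i,\qquad Q(y_i)=e_i,
\]
and put $P=P(\beta)$.

Suppose that $Q(v)\in v\wedge V$. The component in $\FF_2^k$ shows that $v=\sum_{i\in J}x_i$ for some set $J$. Now consider the coefficients of the vectors $x_i\wedge y_j$ as a $k\times k$ matrix. For $Q(v)$ it has rank $|J|$, while for an element of $v\wedge V$ it has rank at most $1$. So $|J|\le1$. By \eqref{eq:real}, the real elements of $P$ are exactly those with first coordinate $0$ or some $x_i$. The latter are not central.

Let $M$ be cyclic of order the product of the vertices of $\Gamma$. Let $P$ act on $M$ through $V$ as follows. Each $y_i$ acts trivially, and $x_i$ inverts the Sylow $p$-subgroups with $p\in I_i$ and centralizes the others. The group $G=M\rtimes P$ is supersolvable.

For $g\in G$, the odd part of $|g^G|$ is $|M:\CC_M(g)|$. If $g$ is real, so is its image in $P$, and this odd part is $1$ or $\prod_{p\in I_i}p$ for some $i$. Conversely, $(x_i,0)$ is real, and its class size is an even multiple of $\prod_{p\in I_i}p$. The result follows.
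\end{proof}

\section{Proof of Theorem C}\label{sec4}

We return to the notation of Section \ref{sec2}. The proof of the next lemma is postponed to Section \ref{sec5}.

\begin{lem}\label{lem:simple}
Every non-abelian finite simple group $S$ has a real element $y$ of odd order such that $|y^S|$ is not coprime to the number of Sylow $2$-subgroups of $S$.
\end{lem}

The main work lies in the following result. The count in Step 5 is of a kind familiar from the study of modules in which each non-zero vector is fixed by exactly one Sylow subgroup; see \cite{Casolo}.

\begin{thm}\label{th:main}
Assume that $\nu>1$ and $\Sigma\ne\emptyset$. Then one of the following holds.
\begin{itemize}
\item[$(i)$] Every prime in $\Sigma$ has a neighbor outside $\Sigma$.
\item[$(ii)$] Any two primes in $\Pi$ are adjacent.
\end{itemize}
\end{thm}

\begin{proof}
If some prime divisor of $\nu$ is not in $\Sigma$, then $(i)$ holds by Lemma \ref{lem:star}. So assume that all prime divisors of $\nu$ lie in $\Sigma$. By Lemma \ref{lem:basic}(1),
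\begin{equation}\label{eq:coprime}
\gcd(|y^G|,\nu)=1\quad\text{for every real element $y$ of odd order.}
\end{equation}

\medskip
\textbf{Step 1.} \emph{$G$ is solvable.}

By Lemma \ref{lem:basic}(3,5), property \eqref{eq:coprime} passes to normal subgroups and quotients, each with its own number of Sylow $2$-subgroups. So it passes to composition factors, and Lemma \ref{lem:simple} applies.

\medskip
\textbf{Step 2.} \emph{Let $K=\OO^{2'}(G)$ and $Z_0=\CC_Z(K)$. Then $Z\cap T=Z\setminus Z_0$, and we may assume that $Z_0\le\ZZ(G)$ and $|Z:Z_0|\ge4$.}

If $z\in Z\setminus T$, then $|z^G|$ is coprime to $\nu$. So $G=\CC_G(z)N$ and $z^G\subseteq Z$. Thus $P$ centralizes all conjugates of $z$, and $z\in Z_0$. Conversely, $K$ is not $2$-closed, so $Z_0\cap T=\emptyset$ by Lemma \ref{lem:key}.

As $|N/P|$ is odd, $Z=Z_0\times Z_1$ for some $N$-invariant subgroup $Z_1$. Let $z_0\in Z_0$ and $1\ne z_1\in Z_1$. Since $G=KN$, we have $|z_0^G|=|z_0^N|$, and this number has no prime divisor in $\Sigma$. By Lemma \ref{lem:key}, $|(z_0z_1)^G|$ is a multiple of both $|z_0^G|$ and $|z_1^G|$.

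Suppose that some $z_0\in Z_0$ is not central in $G$, and let $\sigma\in\Sigma$. Then $\sigma$ divides $|(t_0t_1)^G|$ for some $t_0\in Z_0$ and $1\ne t_1\in Z_1$. If $t_0\notin\ZZ(G)$, then $\sigma$ is adjacent to the prime divisors of $|t_0^G|$. Otherwise $\sigma$ divides $|t_1^G|$, and the element $z_0t_1$ shows that $\sigma$ is adjacent to the prime divisors of $|z_0^G|$. So $(i)$ holds.

We may therefore assume that $Z_0\le\ZZ(G)$. If $|Z_1|=2$, all elements of $T$ have the same class size, and $(ii)$ holds.

\medskip
\textbf{Step 3.} \emph{Let $\ov G=G/\OO_2(G)$. Then $\ov K=\ov PX$, where $X\unlhd\ov G$ is abelian of order $\nu$ and $\CC_X(\ov P)=1$.}

The group $\ov G$ has $\nu$ Sylow $2$-subgroups and satisfies \eqref{eq:coprime}. Its Fitting subgroup $L=\Fit(\ov G)$ has odd order. Let $X$ be generated by the real elements of $\ov G$ that lie in $L$.

If $y$ is such an element, then $\ov G=\ov N\CC_{\ov G}(y)$. So $\CC_{\ov G}(y)$ is transitive on the Sylow $2$-subgroups, and $y$ is inverted by an element of $\ov P$. It follows that $X=[X,\ov P]$. As $X$ is nilpotent, every prime divisor $p$ of $|X|$ divides $|X:\CC_X(\ov P)|$, and hence divides $\nu$. By \eqref{eq:coprime}, every real element of odd order of $\ov G$ centralizes $\OO_p(\ov G)$ for each such $p$, and so centralizes $X$. In particular $X$ is abelian, whence $\CC_X(\ov P)=1$.

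By Lemma \ref{lem:basic}(3), $L/X$ contains no non-trivial real element of $\ov G/X$. So $\ov PL/X$ is $2$-closed. Thus $\ov P$, and hence $\ov K$, centralizes $L/X$.

Now let $y\in\ov G$ be any real element of odd order. Then $y\in\ov K$, so $y$ centralizes both $X$ and $L/X$. By Gasch\"utz's theorem, an element of the solvable group $\ov G$ which centralizes all chief factors below $L$ lies in $L$. Hence $y\in X$. By Lemma \ref{lem:basic}(2,3), $\ov G/X$ is $2$-closed. Therefore $\ov K=\ov PX$ and $\nu=|X:\CC_X(\ov P)|=|X|$.

\medskip
\textbf{Step 4.} \emph{$Z\le\OO_2(G)$.}

Let $J$ be the preimage of $X$ in $G$. The Sylow $2$-subgroup of $\CC_J(\OO_2(G))$ is central in that group. So $\CC_J(\OO_2(G))=\ZZ(\OO_2(G))\times Y$, where $Y\unlhd G$ has odd order. For $1\ne z\in Z_1$, Lemma \ref{lem:key} and Step 3 give
\[
\CC_Y(z)\le N\cap Y=\CC_Y(P)=1.
\]
Since $Z_1$ is abelian and non-cyclic, these centralizers generate $Y$. So $Y=1$.

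As $Z$ centralizes $\OO_2(G)$, we get $[J,Z]\le\CC_J(\OO_2(G))\le\OO_2(G)$. Thus $\ov Z$ is central in $\ov K=\ov PX$, and $\ov Z\le\OO_2(\ov G)=1$.

\medskip
\textbf{Step 5.} \emph{Let $V=\Omega_1(\ZZ(\OO_2(G)))$ and $W=[V,X]$. Then $W\setminus\{1\}\subseteq T$, and $X$ acts faithfully and irreducibly on $W$.}

We have $V=W\times\CC_V(X)$, and $Z=\CC_V(P)$ by Step 4. Also $\CC_Z(X)=Z_0$ by Step 3. So we may take $Z_1=\CC_W(P)$.

Let $1\ne w\in W$. The length of its $X$-orbit is greater than $1$ and divides both $\nu$ and $|w^G|$. Hence $w\in T$. By Lemma \ref{lem:key}, $w$ is centralized by exactly one Sylow $2$-subgroup $P_w$ of $G$, and $P_w\unlhd\CC_G(w)$. Then $[\CC_J(w),P_w]\le J\cap P_w=\OO_2(G)$, so $\CC_X(w)\le\CC_X(\ov{P_w})=1$. Thus $X$ is semiregular on $W\setminus\{1\}$.

The $\nu$ conjugates of $Z_1$ cover $W$ and intersect trivially in pairs. So $|Z_1|\le|W|^{1/2}$ and
\[
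|X|=\nu=\frac{|W|-1}{|Z_1|-1}>|W|^{1/2}.
\]
If $W$ were reducible, Maschke's theorem would give a non-trivial $X$-submodule of order at most $|W|^{1/2}$. This is impossible by semiregularity.

\medskip
\textbf{Step 6.} \emph{Conclusion $(ii)$ holds.}

The group $H=G/\CC_G(W)$ has an abelian normal irreducible subgroup. By \cite[II.3.11]{Huppert}, we may identify $W$ with a finite field $F$ of characteristic $2$ so that $H$ consists of maps $u\mapsto cu^\alpha$, with $c\in F^\times$ and $\alpha\in\operatorname{Aut}(F)$. Let $H_0=H\cap F^\times$. By Steps 2 and 5, $\Pi$ is the set of primes dividing the length of some $H$-orbit on $F^\times$.

Let $p,r\in\Pi$ be distinct. If one of them divides $|H_0|$, it divides every orbit length, and we are done. So suppose that neither does, and let $H_p$ be a Sylow $p$-subgroup of $H$. Then $H_p$ embeds in $\operatorname{Aut}(F)$; let $E$ be the fixed field of its image. By Hilbert's Theorem 90, the fixed points of $H_p$ in $F^\times$ form a coset of $E^\times$.

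Since $H/H_0$ is cyclic, all Sylow $p$-subgroups of $H$ are conjugate under $H_0$. So the elements of $F^\times$ with orbit length prime to $p$ form a coset of $H_0E^\times$. This coset is proper because $p\in\Pi$. As $|F^\times|$ is odd, it contains at most a third of $F^\times$. The same holds for $r$. Hence some element of $W$ has class size divisible by $pr$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Here $\nu>1$, and $2$ is a vertex by Lemma \ref{lem:basic}(1,2). If $\Sigma=\emptyset$, the graph is connected of diameter at most $2$. So let $\Sigma\ne\emptyset$.

If Theorem \ref{th:main}$(i)$ holds, each prime in $\Sigma$ is at distance $2$ from the vertex $2$. Two primes in $\Sigma$ are at distance at most $2$ by Lemma \ref{lem:star}. So the graph is connected of diameter at most $3$. If $(i)$ fails, then $(ii)$ holds, and this forces $\Pi=\Sigma$. In that case $\Sigma$ is a complete component which does not contain $2$.

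It remains to give an example of diameter $3$. Take the ring $R$ of Section \ref{sec3} with $q=5$, so that $|S|=31$. Let $Y=(U_5\rtimes A_5)\times C_7$, where $A_5=S\rtimes\langle\varphi\rangle$ is the group of order $93$ defined there. Let $G=Y\rtimes\langle t\rangle$, where the involution $t$ acts on $U_5$ by $\pi\mapsto-\pi$, centralizes $S\langle\varphi\rangle$, and inverts $C_7$.

Since $|Y|$ is odd, every real element of $G$ is conjugate to $t$ or to an element of $Y$ inverted by $t$. We have $|t^G|=5^6\cdot7$. The exponential map is a bijection from $\pi R$ to $U_5$ which commutes with the automorphisms of $R$. So the elements of $Y$ inverted by $t$ are the pairs $y=(\exp u,d)$ with $u=a\pi+c\pi^3$ and $d\in C_7$. If $y\ne1$, then $|y^G|=2|y^Y|$.

If $a=0$, then $|y^Y|$ is $1$ or $3$, and both values occur. If $a\ne0$, then (S) and \eqref{eq:comm} show that $|y^Y|$ is divisible by $31$ and by $5$. They also show that $u$ is conjugate to an element with coefficients in $\FF_5$. That element is fixed by $\varphi$, so $|y^Y|$ is prime to $3$. It is clearly prime to $7$. Thus the edges of $\Delta^*(G)$ are
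\[
\{7,5\},\quad\{5,2\},\quad\{5,31\},\quad\{31,2\},\quad\{2,3\},
\]
and the distance from $7$ to $3$ is $3$.
\end{proof}

\section{Simple groups}\label{sec5}

Let $S$ be a non-abelian finite simple group, let $P$ be a Sylow $2$-subgroup of $S$, and let $N=\NN_S(P)$. By Kondrat'ev \cite{Kondratev}, either $N=P$ or one of the following holds.
\begin{itemize}
\item[(a)] $S$ is of Lie type in characteristic $2$, and $N$ is a Borel subgroup.
\item[(b)] $S$ is $\PSL_n(q)$ or $\PSU_n(q)$ with $n\ge3$, or $\mathrm E_6(q)$ or ${}^2\mathrm E_6(q)$, where $q$ is odd, and $N$ is the direct product of $P$ and a group of odd order.
\item[(c)] $S=\PSp_{2m}(q)$ with $m\ge2$ and $q\equiv\pm3\pmod8$, and $|N:P|=3^k$, where $k$ is the number of non-zero binary digits of $m$.
\item[(d)] $S$ is $\mathrm J_2$, $\mathrm J_3$, $\mathrm{Suz}$ or $\mathrm{HN}$, and $|N:P|=3$.
\item[(e)] $S=\PSL_2(q)$ with $5<q\equiv\pm3\pmod8$ and $|N|=12$, or $S$ is $\mathrm J_1$ or ${}^2\mathrm G_2(q)$ and $|N|=168$.
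\end{itemize}
Here $\PSL_2(5)\cong\SL_2(4)$ is counted under (a).

\begin{proof}[Proof of Lemma \ref{lem:simple}]
Suppose that $|y^S|$ is coprime to $|S:N|$ for every non-trivial real element $y$ of odd order. Such elements exist by Lemma \ref{lem:basic}(2). For each of them $S=\CC_S(y)N=N\CC_S(y)$, so $y^S=y^N$.

\medskip
\textbf{Case 1.} \emph{$N=P$, or} (b) \emph{holds.} Then $N$ centralizes an involution $z$. By the Baer--Suzuki theorem, $z$ inverts some $y\ne1$ of odd order. Every conjugate of $z$ is a conjugate under $\CC_S(y)$, so it also inverts $y$. These conjugates generate $S$. Hence $\langle y\rangle\unlhd S$, a contradiction.

\medskip
\textbf{Case 2.} (a) \emph{holds and $N\ne P$.} Then some Levi subgroup of rank one contains $\SL_2(r)$ or ${}^2\mathrm B_2(r)$, with $r>2$ even, in such a way that a split torus of order $r-1$ of this subgroup lies in $N$. A generator $y$ of this torus is real of odd order. Now $y^S=y^N\subseteq N$, so $S=\langle y^S\rangle\le N$, which is false.

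\medskip
\textbf{Case 3.} (c) \emph{or} (d) \emph{holds.} In (c) we have $k<m$, and $3^m$ divides $|S|$. In (d), $27$ divides $|S|$. So every odd prime divisor of $|S|$ divides $|S:N|$. Then $|y^S|$ is a power of $2$, contrary to Burnside's theorem on classes of prime power size.

\medskip
\textbf{Case 4.} (e) \emph{holds.} We have $|y^S|\le|N|$. However, a non-trivial class of $\PSL_2(q)$ with $q\ge11$ has at least $q(q-1)/2>12$ elements. Also, $\mathrm J_1$ and ${}^2\mathrm G_2(q)$ have no proper subgroup of index at most $168$. This contradiction finishes the proof.
\end{proof}

\end{document}
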